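\documentclass[a4paper,onecolumn,11pt,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,physics}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GHZ}{\mathrm{GHZ}}

\begin{document}

\title{Tight bounds and amplification for the composable privacy of quantum sensor networks}
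\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of $n$ quantum sensors can estimate a linear function of local parameters while hiding the parameters themselves. Imperfect privacy is usually measured through the quantum Fisher information, and bounds have been proposed that convert these measures into composable security. We show that those bounds fail. We replace them with bounds that hold for every probe state and any number of rounds, and we give examples that match them up to a constant factor. We then show that imperfect privacy can be amplified. For estimating the mean, any GHZ fidelity above $1/2$ supports $N$ sensing rounds with security error $2^{-\kappa}$, using $O(n^2(\kappa+\log nN))$ additional states. This holds against a malicious source and any coalition, requires no state verification, and keeps Heisenberg scaling. The threshold $1/2$ is optimal.
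\end{abstract}

\section{Introduction}

In distributed sensing, $n$ parties each hold a local parameter and wish to estimate a linear function of these, such as their mean. Sharing an entangled probe can reduce the variance of the estimate by a factor of $n$~\cite{proctor}, which is attractive for networks of clocks~\cite{komar}.

Entanglement can also keep the parameters private, in the sense that a coalition learns only what follows from the target function and its own parameters~\cite{shettell}. For imperfect probes, Bugalho et al.~\cite{bugalho} and Hassani et al.~\cite{hassani} introduced measures of quasi-privacy, denoted $\PP$ and $\epsilon$ below, based on the quantum Fisher information matrix (QFIm) $\Q$. Later work has refined such criteria~\cite{namkung,farokhi,bianchi}, considered differential privacy~\cite{spencer}, and certified privacy in experiments~\cite{ho,laurent}.

The QFIm describes infinitesimal changes of the parameters. Composable security~\cite{maurer,portmann}, which is needed to repeat a protocol or to use it inside another, concerns arbitrary changes. Solomons and Markham~\cite{SM} connected the two. They proved that mean estimation with perfect GHZ states is composably secure. Their main results state that one round with a general probe has security error at most $\sqrt{1-\PP^2}$, and at most $n\epsilon/\Tr\Q$. They treat an untrusted source by state verification, which adds the square root of the certified infidelity to the error. To our knowledge these are the strongest composable guarantees stated for this task.

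\paragraph{Our results.} We first show that both general bounds of~\cite{SM} fail under the usual definition of composable security. There are probes for which both tend to $0$ while the true error is at least $1/2-o(1)$ (Thm.~\ref{thm:example}). The quantity that does control security is $\LL=(1-\PP)\Tr\Q$. For the mean of $n$ phases, we prove that $N$ rounds have error at most
\begin{equation}
 \sqrt{\frac{nN\LL}{2(n-1)}}\le\sqrt{nN\epsilon},
\end{equation}
and that this is tight to within a factor of about $2$ when it is small (Thm.~\ref{thm:phase}, Cor.~\ref{cor:hassani}). The theorem covers mixed states, any local dimension and all integer weights. For arbitrary encoding channels and weights we obtain a bound whose constant is optimal (Thm.~\ref{thm:channels}).

We then go beyond what any analysis of the original protocol can give. With the same noisy states and the same broadcast channel, a modified protocol for the mean has \emph{exponentially small} error, even against a malicious source, provided that the GHZ fidelity in an honest run exceeds $1/2$ (Thm.~\ref{thm:amplify}). A sufficiently good constant level of quasi-privacy and sensitivity therefore implies negligible error (Cor.~\ref{cor:amplify}). At fidelity $1/2$, no protocol achieves this in general (Thm.~\ref{thm:threshold}).\\

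Section~\ref{sec:background} fixes the model. Section~\ref{sec:mean} works through an example for the mean, and Section~\ref{sec:general} gives the general bounds for both measures of quasi-privacy. Section~\ref{sec:source} treats amplification and untrusted sources.

\section{Background}\label{sec:background}

\subsection{Networked parameter estimation}

Each of $n\ge2$ parties holds a parameter $\theta_\mu\in[0,2\pi)$ and a finite-dimensional sensor. The target is $f=\ba\cdot\bt$, where $\ba$ is a unit vector with no zero entry. Party $\mu$ encodes its parameter with a channel $\Lambda_\mu(\theta_\mu)$, and as in~\cite{SM} we take $\Lambda_\mu(0)$ to be the identity. The protocol studied there is Alg.~\ref{alg:basic}. Its measurements are arbitrary but independent of $\bt$, so they may include noise.

\begin{algorithm}[ht]
\caption{Basic protocol, for party $\mu$}\label{alg:basic}
\begin{enumerate}
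\item Receive $\theta_\mu$.
\item In each of $N$ rounds, receive one share of a probe $\rho$, apply $\Lambda_\mu(\theta_\mu)$, measure, and broadcast the outcome.
\item Output a fixed function of all the announced outcomes.
\end{enumerate}
\end{algorithm}

We write $\rho(\bt)$ for the encoded probe and $\Q$ for its QFIm (see Appendix~\ref{app:qfi}). The measure of Bugalho et al.\ is $\PP=\ba^{\mathrm T}\Q\ba/\Tr\Q$. The condition of Hassani et al., in the form used in~\cite{SM}, is that for some constant $k_0$,
\begin{equation}\label{eq:hassani}
 |\Q_{\mu\nu}-k_0a_\mu a_\nu|\le\epsilon\qquad\text{for all }\mu,\nu .
\end{equation}
With $\Pi=I-\ba\ba^{\mathrm T}$, the total Fisher information in the directions that should be hidden is
\begin{equation}
 \LL:=\Tr(\Pi\Q)=(1-\PP)\Tr\Q .
\end{equation}

A \emph{phase encoding} is conjugation by $e^{i\theta_\mu G_\mu}$, where the Hermitian generator $G_\mu$ has integer eigenvalues. Up to a global phase, this is the condition that the encoding be $2\pi$-periodic. In this case $\Q$ does not depend on $\bt$.

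By \emph{mean estimation} we mean the following special case. The sensors are qubits, $G_\mu=\ketbra{1}{1}$ and $\ba=\one/\sqrt n$. The parties measure $X$ and output the parity of each round. We write $\bar\theta$ for the mean and $\ket{\GHZ}=(\ket{0^n}+\ket{1^n})/\sqrt2$.

Throughout, $T(\rho,\tau)=\frac12\norm{\rho-\tau}_1$ and $F(\rho,\tau)=\norm{\sqrt\rho\sqrt\tau}_1^2$, so that $T\le\sqrt{1-F}$.

\subsection{Composable security}

We work in abstract cryptography~\cite{maurer,portmann}. The parties split into a non-empty honest set $H$ and a dishonest set $D$. One adversarial interface controls $D$ and hears every broadcast, even when $D$ is empty. A session begins once all honest parameters have been entered.

We use two concrete resources, both with synchronous authenticated broadcast. The resource $\mathcal R_\rho$ distributes independent copies of $\rho$. In $\mathcal R^*$ the adversary supplies the sensors of the honest parties, in any joint state with its own memory. The ideal resource is Alg.~\ref{alg:ideal}.

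\begin{algorithm}[ht]
\caption{Ideal resource, $\mathcal S$}\label{alg:ideal}
\begin{enumerate}
\item Receive $\theta_\mu$ from each $\mu\in H$.
\item Send $f_H=\sum_{\mu\in H}a_\mu\theta_\mu$ to the adversarial interface.
\item Receive a message (possibly `abort') from that interface and output it to all of $H$.
\end{enumerate}
\end{algorithm}

The value $f_H$ is exactly what $D$ can compute from $f$ and its own parameters. Step 3 reflects the fact that a dishonest party can always spoil the estimate. As in~\cite{SM}, the guarantee is one of privacy.

We write $\mathcal A\approx_\varepsilon\mathcal B$ if the acceptance probabilities of every unbounded distinguisher on the two systems differ by at most $\varepsilon$.

\begin{definition}\label{def:secure}
A protocol $\pi$ \emph{constructs $\mathcal S$ from $\mathcal R$ within $\varepsilon$} if the following hold.
\begin{enumerate}
\item Correctness: when all parties and the source are honest, the real system is $\approx_\varepsilon\mathcal S\Diamond$, for a filter $\Diamond$ that closes the adversarial interface.
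\item Security: for every $H$ there is a simulator $\sigma$, attached only to the adversarial interface, with $\pi_H\mathcal R\approx_\varepsilon\mathcal S\sigma$.
\end{enumerate}
We call $\varepsilon$ the error.
\end{definition}

This is the usual definition, under which errors add when protocols are composed. The definition in~\cite{SM} also places a simulator on the honest interfaces, and lets the two simulators communicate through repeated calls to the ideal resource. If this were unrestricted, the honest simulator could forward $\theta_\mu$ itself, and even a protocol that published the parameters would count as secure. The simulators actually used in~\cite{SM} communicate only to deliver the output, which is our step 3.

Lower bounds come from the following observation. Fix an attack and two honest inputs with the same $f_H$. Let $\omega$ and $\omega'$ be the resulting joint states of the adversary's view and the honest outputs. The system $\mathcal S\sigma$ behaves identically on the two inputs, so
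\begin{equation}\label{eq:lower}
 \varepsilon\ge\tfrac12T(\omega,\omega').
\end{equation}

\section{Estimation of the mean}\label{sec:mean}

We begin with a GHZ state subject to a small local misalignment:
\begin{equation}
 \ket{\psi_u}=R^{\otimes n}\ket{\GHZ},\qquad R=e^{-i\beta Y/2},\qquad u=\sin\beta,\qquad 0<\beta<\pi/2 .
\end{equation}

\begin{theorem}\label{thm:example}
Let $n\ge3$ be odd. For mean estimation with $\ket{\psi_u}$, we have $\Tr\Q=n$ and $\LL=(n-1)u^2$, and Eq.~\eqref{eq:hassani} holds with $\epsilon=u^2/2$. The error of the basic protocol satisfies
\begin{equation}
 \varepsilon\ge\frac{\xi}{2(1+\xi)},\qquad \xi=\sqrt{N\LL/2}.
\end{equation}
\end{theorem}

\begin{proof}
For a pure state, $\Q_{\mu\nu}=\mathrm{Cov}(Z_\mu,Z_\nu)$. Each two-qubit marginal of $\ket{\GHZ}$ is an equal mixture of $\ket{00}$ and $\ket{11}$. Hence $\ket{\psi_u}$ has $\langle Z_\mu\rangle=0$ and $\langle Z_\mu Z_\nu\rangle=1-u^2$ for $\mu\neq\nu$, and
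\begin{equation}
 \Q=(1-u^2)\one\one^{\mathrm T}+u^2I .
\end{equation}
The stated values follow, taking $k_0=n(1-u^2/2)$.

Let $D=\{n\}$. In each round this party measures in the basis $R\ket0,R\ket1$, obtaining $z=+1$ or $-1$ respectively. The honest qubits are left in a product state, each with Bloch vector $z(u,0,\cos\beta)$.

Choose $\bv\in\{\pm1\}^{n-1}$ with zero sum. Compare the two inputs in $\{0,\pi\}^{n-1}$ given by $\cos\theta_\mu=v_\mu$ and by $\cos\theta_\mu=-v_\mu$. They have the same $f_H$. From the announced bits $o_\mu$, the adversary computes the signs $zv_\mu(-1)^{o_\mu}$. Over all rounds these are $m=(n-1)N$ independent signs, with mean $u$ for the first input and $-u$ for the second.

Let $\Delta$ be the total variation distance between these two distributions. A string of signs with sum $S$ has probability $2^{-m}Be^{\pm S\operatorname{artanh}u}$, where $B=(1-u^2)^{m/2}$. Taking expectations over uniformly random signs,
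\begin{equation}
 \Delta=B\,\mathbb E\sinh(|S|\operatorname{artanh}u)\ge Bu\,\mathbb E|S|\ge Bu\sqrt{m/2}=B\xi .
\end{equation}
The second inequality is the sharp Khintchine inequality $\mathbb E|S|\ge\sqrt{m/2}$~\cite{szarek}. The Bhattacharyya coefficient of the two distributions is $B$, so $B\ge1-\Delta$. Thus $\Delta\ge\xi/(1+\xi)$, and Eq.~\eqref{eq:lower} completes the proof.
\end{proof}

For $n=101$, $u=1/10$ and $N=1$, the theorem gives $\varepsilon>0.2$. The two bounds of~\cite{SM} are $\sqrt{1-\PP^2}=\sqrt{201}/101<0.15$ and $n\epsilon/\Tr\Q=0.005$. For $u=n^{-1/4}$ and $n\to\infty$, both of those bounds vanish while our lower bound tends to $1/2$. So no bound that depends on $\PP$ alone can vanish as $\PP\to1$.

This does not depend on our choice of definition. The proofs in~\cite{SM} bound $T(\rho(\bt),\rho(\bt'))$ by the same two expressions whenever $\ba\cdot\bt=\ba\cdot\bt'$, and in our example this distance is at least $\Delta$. The faulty step is the normalisation of the squared Bures distance by $\Tr\Q$. Their result for perfect GHZ states is not affected.

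\section{General function estimation}\label{sec:general}

Write $\rho(\bt_H)$ for the encoded probe with the dishonest parameters set to zero. We use the following variant of the simulation lemma of~\cite{SM}, in which the simulator may prepare any state.

\begin{lemma}\label{lem:sim}
Suppose that for every $H$ and every attainable value $x$ of $f_H$ there is a state $\tau_x$ such that $T(\rho(\bt_H)^{\otimes N},\tau_x^{\otimes N})\le\varepsilon$ whenever $f_H=x$. Then the basic protocol constructs $\mathcal S$ from $\mathcal R_\rho$ within $\varepsilon$.
\end{lemma}

\begin{proof}
\textbf{Security:} The honest encodings act on systems that the adversary never holds, so they can be moved to the start of the session. The real system is then a fixed interactive process applied to $\rho(\bt_H)^{\otimes N}$. It hands over the shares of $D$, measures those of $H$, exchanges announcements and computes the output. On receiving $x$, the simulator runs this process on $\tau_x^{\otimes N}$ and passes the output to $\mathcal S$. The process and any distinguisher together form a measurement on the initial state, so the advantage is at most $\varepsilon$.

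\textbf{Correctness:} Take $\Diamond$ to be this simulator for $D=\emptyset$, with the broadcasts discarded.
\end{proof}

\subsection{The measure of Bugalho et al.}

We first consider phase encodings with $\ba=\bw/\norm{\bw}$, where $\bw\in\mathbb Z^n$. Define
\begin{equation}\label{eq:eta}
 \eta:=\frac{\norm{\bw}^2}{2(n-1)}\,(1-\PP)\Tr\Q .
\end{equation}
For the mean, $\bw=\one$ and $\eta\le\LL$.

Let $E_{\mathbf g}$ be the joint eigenprojector of $G_1,\dots,G_n$ with eigenvalues $\mathbf g\in\mathbb Z^n$. Every operator $W$ is a sum of \emph{modes} $W_\bk=\sum_{\mathbf g}E_{\mathbf g+\bk}WE_{\mathbf g}$, with $\bk\in\mathbb Z^n$~\cite{marvian}. These are orthogonal in the Hilbert--Schmidt inner product, and the encoding multiplies $W_\bk$ by $e^{i\bk\cdot\bt}$. We write $\bk\parallel\bw$ if $\bk$ is a real multiple of $\bw$, possibly zero. If a state $\tau$ has only such modes, then $\tau(\bt)$ depends only on $\ba\cdot\bt$, and we call $\tau$ \emph{private}.

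The next lemma says that a probe with small $\LL$ is close to a private state. It is a Poincar\'e inequality for $\sqrt\rho$. The choice of $\tau$ follows Yu's treatment of coherence~\cite{yu}, and the comparison of skew information with Fisher information is due to Luo~\cite{luo}.

\begin{lemma}\label{lem:poincare}
For every $\rho$ there is a private state $\tau$ with
$F(\rho,\tau)\ge(\Tr\sqrt\rho\sqrt\tau)^2\ge1-\eta$.
\end{lemma}

\begin{proof}
Put $q_\bk=\norm{(\sqrt\rho)_\bk}_2^2$, so that $\sum_\bk q_\bk=1$. For $\bb\in\mathbb R^n$ let $G_\bb=\sum_\mu b_\mu G_\mu$, which satisfies $[G_\bb,W_\bk]=(\bb\cdot\bk)W_\bk$. Writing $\rho=\sum_ip_i\ketbra{i}{i}$, we have
\begin{equation}
 \sum_\bk(\bb\cdot\bk)^2q_\bk=\norm{[G_\bb,\sqrt\rho]}_2^2
 =\sum_{i,j}(\sqrt{p_i}-\sqrt{p_j})^2\,|\!\mel{i}{G_\bb}{j}\!|^2\le\tfrac12\bb^{\mathrm T}\Q\bb .
\end{equation}
The last step uses $(\sqrt p-\sqrt{p'})^2\le(p-p')^2/(p+p')$ and Eq.~\eqref{eq:qfiunitary}. Summing over an orthonormal basis of vectors $\bb$ for the complement of $\ba$ gives
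\begin{equation}\label{eq:dirichlet}
 \sum_\bk\norm{\Pi\bk}^2q_\bk\le\LL/2 .
\end{equation}

Suppose that $\bk\nparallel\bw$. The ratios $k_\mu/w_\mu$ are not all equal, so they differ for at least $n-1$ pairs of indices. By Lagrange's identity and integrality,
\begin{equation}
 \norm{\bw}^2\norm{\Pi\bk}^2=\sum_{\mu<\nu}(k_\mu w_\nu-k_\nu w_\mu)^2\ge n-1 .
\end{equation}
With Eq.~\eqref{eq:dirichlet}, this shows that $\sum_{\bk\nparallel\bw}q_\bk\le\eta$.

Let $A=\sum_{\bk\parallel\bw}(\sqrt\rho)_\bk$. Group the vectors $\mathbf g$ into classes $C$ whose members differ by multiples of $\bw$, and let $E_C=\sum_{\mathbf g\in C}E_{\mathbf g}$. Then $A=\sum_CE_C\sqrt\rho\,E_C$, so $A$ is positive semidefinite and non-zero. The state $\tau=A^2/\norm{A}_2^2$ has the same block structure and is therefore private. Orthogonality of the modes gives $\Tr\sqrt\rho\sqrt\tau=\norm{A}_2$, and $\norm{A}_2^2\ge1-\eta$. Finally, $\Tr\sqrt\rho\sqrt\tau\le\norm{\sqrt\rho\sqrt\tau}_1$.
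\end{proof}

\begin{theorem}\label{thm:phase}
For any probe, phase encoding and integer weights with $\eta\le1$, the basic protocol with $N$ rounds constructs $\mathcal S$ from $\mathcal R_\rho$ within
\begin{equation}
 \varepsilon=\sqrt{1-(1-\eta)^N}\le\sqrt{N\eta}.
\end{equation}
\end{theorem}

\begin{proof}
Take $\tau$ from Lemma~\ref{lem:poincare}. The state $\tau(\bt_H)$ depends only on $x=f_H$, so we may call it $\tau_x$. Fidelity is unitarily invariant and multiplicative, so $F(\rho(\bt_H)^{\otimes N},\tau_x^{\otimes N})\ge(1-\eta)^N$. Now apply $T\le\sqrt{1-F}$ and Lemma~\ref{lem:sim}.
\end{proof}

For the states of Thm.~\ref{thm:example}, the two results together give
\begin{equation}\label{eq:sandwich}
 \frac{\xi}{2(1+\xi)}\le\varepsilon\le\xi\sqrt{\frac n{n-1}} .
\end{equation}
For the mean, the worst-case error is therefore of order $\min\{1,\sqrt{N\LL}\}$, uniformly in odd $n$ and in $N$.

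We now allow arbitrary channels and real weights, assuming only that $\rho(\bt)$ is continuously differentiable on $[0,2\pi]^n$. The QFIm may then vary with $\bt$, and we set
\begin{equation}
 \lambda:=\sup_{\bt}\norm{\Pi\Q(\bt)\Pi}_\infty\le\sup_{\bt}\LL(\bt).
\end{equation}

\begin{theorem}\label{thm:channels}
The basic protocol with $N$ rounds constructs $\mathcal S$ from $\mathcal R_\rho$ within $\frac\pi2\sqrt{nN\lambda}$. The constant $\pi/2$ cannot be reduced for any even $n$.
\end{theorem}

\begin{proof}
\textbf{Upper bound:} Fix $H$ and $x$. The points of $[0,2\pi]^n$ with $\bt_D=0$ and $\ba\cdot\bt=x$ form a closed convex set. Let $\bt^*$ be its closest point to the centre $\pi\one$ of the cube, and put $\tau_x=\rho(\bt^*)$. Projection onto a convex set does not increase distances, so every $\bt$ in the set satisfies $\norm{\bt-\bt^*}\le\norm{\bt-\pi\one}\le\pi\sqrt n$.

The segment from $\bt^*$ to $\bt$ has unit direction $\bb\perp\ba$. At its interior points, Eq.~\eqref{eq:speed} gives
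$\norm{\partial_\bb(\rho^{\otimes N})}_1\le\sqrt{N\bb^{\mathrm T}\Q\bb}\le\sqrt{N\lambda}$.
Integrating along the segment, $T(\rho(\bt)^{\otimes N},\tau_x^{\otimes N})\le\frac\pi2\sqrt{nN\lambda}$, and Lemma~\ref{lem:sim} applies.

\textbf{Optimality:} Let $N=1$, $\ba=\one/\sqrt n$ and $0<\delta\le1/2n$, and take $\bv\in\{\pm1\}^n$ with zero sum. Each party holds one qubit from each of two GHZ states. The generator is $\ketbra{1}{1}$ on the first qubit and $\delta v_\mu\ketbra{1}{1}$ on the second. Then $\Q=\one\one^{\mathrm T}+\delta^2\bv\bv^{\mathrm T}$, so $\lambda=\LL=n\delta^2$ and the upper bound is $\pi n\delta/2$.

For $0<t<\pi$, the inputs $\pi\one\pm t\bv$ have the same mean, and give the second GHZ state the phases $\pm tn\delta$. Let one party measure its second qubit in the $Y$ basis, and the others in the $X$ basis. The product of these outcomes has mean $\pm\sin(tn\delta)$. Letting $t\to\pi$ in Eq.~\eqref{eq:lower} gives $\varepsilon\ge\frac12\sin(\pi n\delta)$. The ratio of the two bounds tends to $1$ as $\delta\to0$.
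\end{proof}

Comparing the two theorems for the mean, periodicity of the encoding improves the worst-case dependence on $\LL$ by a factor of order $\sqrt n$.

\subsection{The measure of Hassani et al.}

\begin{corollary}\label{cor:hassani}
Suppose that Eq.~\eqref{eq:hassani} holds at every $\bt$. The error of the basic protocol is at most $\norm{\bw}\sqrt{N\epsilon}$ for phase encodings with integer weights, and at most $\frac\pi2n\sqrt{N\epsilon}$ in general.
\end{corollary}

\begin{proof}
Let $\Xi=\Q-k_0\ba\ba^{\mathrm T}$, so that $\Pi\Q\Pi=\Pi\,\Xi\,\Pi$. Then
\begin{equation}
 \LL=\Tr(\Pi\,\Xi)\le\epsilon\sum_{\mu,\nu}|\Pi_{\mu\nu}|=\epsilon\left(n-2+\norm{\ba}_1^2\right)\le2(n-1)\epsilon .
\end{equation}
Hence $\eta\le\norm{\bw}^2\epsilon$. Also, $\norm{\Xi}_\infty\le n\epsilon$ gives $\lambda\le n\epsilon$. Apply Thms.~\ref{thm:phase} and~\ref{thm:channels}; the first claim is trivial if $\eta>1$.
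\end{proof}

Neither step loses anything on our examples. The state $\ket{\psi_u}$ has $\eta=n\epsilon$, and the probe in Thm.~\ref{thm:channels} has $\epsilon=\delta^2$ and $\lambda=n\epsilon$. So these bounds are tight in the same sense as the two theorems.

\section{Amplification and untrusted sources}\label{sec:source}

By Thm.~\ref{thm:example}, a fixed misalignment breaks the basic protocol after about $1/\LL$ rounds. Verification can detect such an imperfection, but does not remove it. We now change the protocol so that noise in the probe affects only the precision.

The ingredients are known. Zero-sum pads built from pairwise keys go back to Chaum~\cite{chaum}. Hayashi and Koshiba~\cite{hayashi} generate such pads from verified GHZ states, and Chen and Lo~\cite{chenlo} extract keys from noisy ones. Secret phases, twirling and keys have been used to protect sensing in other settings~\cite{komar,huang,rosati,kandirmaz}. Zero-sum keys combined with local estimation are also mentioned in~\cite{SM}, but that approach gives up the entanglement advantage. What we need is a pad that keeps this advantage, withstands an arbitrary source, and is short enough to be cheap.

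\subsection{Masking the phases}

Padding the announced bits is not enough. For $n=2$, a source that sends $(\ket{01}+\ket{10})/\sqrt2$ learns about $\theta_1-\theta_2$ from the parities alone. We therefore pad the phases.

Consider a phase encoding with integer weights $\bw$, where each $G_\mu$ has eigenvalues in $\{0,\dots,d\}$. Suppose for now that each pair $\mu<\nu$ shares an independent, uniform, secret key $K_{\mu\nu}\in\mathbb Z_M$, and set $K_{\nu\mu}=-K_{\mu\nu}$. The protocol is Alg.~\ref{alg:mask}. The same keys are used in every round. The mask only rotates the measurement basis, so a party need not know its own parameter.

\begin{algorithm}[ht]
\caption{Masked protocol, for party $\mu$}\label{alg:mask}
Follow Alg.~\ref{alg:basic}, with these additions in each round:
\begin{enumerate}
\item Party $1$ broadcasts fresh uniform values $t_{\nu\nu'}\in\mathbb Z_M$ for $\nu<\nu'$. Set $t_{\nu'\nu}=-t_{\nu\nu'}$.
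\item Before measuring, apply $e^{ir_\mu G_\mu}$, where $r_\mu=\frac{2\pi}M\sum_{\nu\ne\mu}w_\nu(K_{\mu\nu}+t_{\mu\nu})$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:mask}
If $M>2Nd\norm{\bw}_\infty$, the masked protocol constructs $\mathcal S$ from $\mathcal R^*$ and the keys with error $0$. If all parties are honest and the source sends copies of $\rho$, the output is distributed as in the basic protocol with the private probe $\bar\rho=\sum_{\bk\parallel\bw}\rho_\bk$.
\end{theorem}

\begin{proof}
Let $J$ be a set of parties, and let $\bk\in\mathbb Z^J$ have all $|k_\mu|\le Nd$. Averaging over the keys within $J$,
\begin{equation}\label{eq:characters}
 \mathbb E\exp\Big(\frac{2\pi i}M\sum_{\substack{\mu,\nu\in J\\\mu\ne\nu}}k_\mu w_\nu K_{\mu\nu}\Big)
 =\prod_{\mu<\nu}\mathbb E\,e^{2\pi iK_{\mu\nu}(k_\mu w_\nu-k_\nu w_\mu)/M}
 =\begin{cases}1&\bk\parallel\bw_J,\\0&\text{otherwise.}\end{cases}
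\end{equation}
Here we used $|k_\mu w_\nu-k_\nu w_\mu|<M$, so that this integer vanishes modulo $M$ only if it is zero.

\textbf{Correctness:} Conditioned on the keys, the values $K_{\mu\nu}+t_{\mu\nu}$ are uniform and independent across pairs and rounds. By Eq.~\eqref{eq:characters} with $J$ the whole network, each probe is independently replaced by $\bar\rho$. The filter samples the output from $\bar\rho(\bt)$, which depends only on $f$.

\textbf{Security:} On receiving $f_H$, the simulator picks any input $\bt'_H$ with that value. It runs the honest parties and the keys internally on this input, and passes their output to $\mathcal S$.

Fix a distinguisher, its choice of $\bt_H$, and all keys that involve a member of $D$. The honest parties use their parameters and the remaining keys only through $N$ applications each of $e^{i\phi_\mu G_\mu}$, where
\begin{equation}
 \phi_\mu=\theta_\mu+\frac{2\pi}M\sum_{\nu\in H\setminus\{\mu\}}w_\nu K_{\mu\nu}.
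\end{equation}
Each application is a channel whose matrix elements are trigonometric polynomials in $\phi_\mu$ of degree at most $d$. The acceptance probability is linear in each application, however adaptive or entangled the attack may be. It therefore has the form
\begin{equation}
 \sum_{\bk\in\mathbb Z^H,\ |k_\mu|\le Nd}c_\bk\,e^{i\bk\cdot\boldsymbol\phi}.
\end{equation}
The coefficients $c_\bk$ do not depend on the keys within $H$. They are the same in the ideal system, where $\bt'_H$ replaces $\bt_H$ in $\boldsymbol\phi$. By Eq.~\eqref{eq:characters}, averaging over those keys leaves only the terms with $\bk\parallel\bw_H$. For these terms $\bk\cdot\bt_H=\bk\cdot\bt'_H$, so the two acceptance probabilities are equal.
\end{proof}

For mean estimation, each key needs only $\lceil\log_2(2N+1)\rceil$ bits. The only off-diagonal entries of $\bar\rho$ are those between $\ket{0^n}$ and $\ket{1^n}$. Writing $2\mel{1^n}{\rho}{0^n}=Ve^{i\varphi}$ with $V\ge0$, the parities $p_1,\dots,p_N$ are therefore independent, with
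\begin{equation}\label{eq:fringe}
 \Pr(p_i=0)=\tfrac12\left(1+V\cos(n\bar\theta+\varphi)\right),\qquad V\ge2\mel{\GHZ}{\rho}{\GHZ}-1 .
\end{equation}
The bound on $V$ holds because the GHZ fidelity is at most $(1+V)/2$. At the middle of a fringe, the Fisher information about $\bar\theta$ is $Nn^2V^2$. This is Heisenberg scaling when $V$ is bounded below.

\subsection{Obtaining the keys from the source}

The keys are short enough to be drawn from a few additional copies of the probe. We use two established results. The fidelity of a qubit pair refers to $(\ket{00}+\ket{11})/\sqrt2$.

\paragraph{Distillation~\cite{bbpssw}.} For each $F_0>1/2$ there are constants $b$ and $p>0$, and a procedure using local operations and public communication, with the following property. Given $b$ independent copies of a qubit pair of fidelity at least $F_0$, it succeeds with probability at least $p$, and then returns one pair of fidelity at least $0.9$.

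\paragraph{Key distribution~\cite{bbm,shor,tl}.} There is an integer $c\geq1$ such that, for all $\ell,\kappa'\ge1$, two parties can process $m=c(\ell+\kappa')$ qubit pairs over an authenticated public channel, and either both abort or output $\ell$-bit keys, as follows.
\begin{enumerate}
\item[(a)] Let the pairs be in any joint state with an external system. Replace both keys, whenever there is no abort, by one fresh uniform string. This changes the joint state of the keys, transcript and external system by at most $2^{-\kappa'}$ in trace distance.
\item[(b)] If the pairs are independent copies of a state of fidelity at least $0.9$, the probability of an abort is at most $2^{-\kappa'}$.
\end{enumerate}
This is the finite-size security theorem of~\cite{tl} with a fixed fraction of the pairs tested. Error rates of at most $0.1$ lie below the threshold $0.11$, so all the error terms are exponentially small in $m$.

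\begin{algorithm}[ht]
\caption{Amplified protocol for mean estimation}\label{alg:amplify}
Set $\ell=\lceil\log_2(2N+1)\rceil$, $\kappa'=\kappa+\lceil2\log_2n\rceil+1$ and $m=c(\ell+\kappa')$.
\begin{enumerate}
\item For each pair $\mu<\nu$ in turn:
\begin{enumerate}
\item Receive $b\lceil8m/p\rceil$ probes. For each, the other $n-2$ parties measure $X$ and broadcast their outcomes, and $\mu$ applies $Z$ if the parity is odd.
\item Parties $\mu$ and $\nu$ distil in blocks of $b$. They abort if fewer than $m$ blocks succeed.
\item They run key distribution on the first $m$ distilled pairs to obtain $K_{\mu\nu}$.
\end{enumerate}
\item If any abort has been broadcast, output `abort'. Otherwise run Alg.~\ref{alg:mask} with $M=2^\ell$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:amplify}
Fix $F_0>1/2$, and suppose that an honest source sends copies of a state $\rho$ with $\mel{\GHZ}{\rho}{\GHZ}\ge F_0$. For all $n$, $N$ and $\kappa$, Alg.~\ref{alg:amplify} constructs $\mathcal S$ from $\mathcal R^*$ within $2^{-\kappa}$. Its filter outputs $N$ independent bits distributed as in Eq.~\eqref{eq:fringe}, with $V\ge2F_0-1$. It uses
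\begin{equation}
 N+O\big(n^2(\kappa+\log nN)\big)
\end{equation}
probes, where the implied constant depends only on $F_0$. Only $N$ of these are exposed to the parameters.
\end{theorem}

\begin{proof}
The number of probes follows from the description of the protocol.

\textbf{Security:} Consider the pairs of honest parties in order. Whatever the source and $D$ do, steps 1(a) and 1(b) either abort or leave $\mu$ and $\nu$ with $m$ qubit pairs in some joint state with everything else. Property (a) applies to this state, with the other honest parties included in the external system. We may therefore replace the keys of the honest pairs by fresh uniform strings, one pair at a time, at a total cost of at most $\binom n22^{-\kappa'}\le2^{-\kappa}$.

Call the resulting system the hybrid. Its first step does not use the parameters. If there is no abort, the keys within $H$ are uniform and independent of everything else. The security proof of Thm.~\ref{thm:mask} assumed nothing about the other keys or the adversary's memory, so the hybrid behaves identically on any two inputs with the same $f_H$. The simulator runs the hybrid on one such input, and thereby reproduces it exactly.

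\textbf{Correctness:} Step 1(a) is a channel that maps $\ket{\GHZ}$ to the Bell state. By monotonicity of the fidelity, it produces independent pairs of fidelity at least $F_0$. The expected number of successful blocks is at least $8m$, so by the Chernoff bound step 1(b) aborts with probability at most $e^{-3m}\le2^{-\kappa'}$. Properties (a) and (b) each contribute a further $2^{-\kappa'}$. Up to a total error of $3\binom n22^{-\kappa'}\le2^{-\kappa}$, the keys are thus ideal and there is no abort. Thm.~\ref{thm:mask} and Eq.~\eqref{eq:fringe} then give the output distribution.
\end{proof}

The security part makes no assumption about fidelity, which matters only for an honest run to succeed. If $F_0\ge0.9$, distillation can be omitted and no two-qubit gates are needed.

The state with $n=101$ from Section~\ref{sec:mean} has GHZ fidelity $\cos^{202}(\beta/2)>0.77$. The same probe that gives error above $0.2$ in one round of the basic protocol thus gives error $2^{-\kappa}$ over $N$ rounds of Alg.~\ref{alg:amplify}. The hypothesis can also be stated in terms of quasi-privacy.

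\begin{corollary}\label{cor:amplify}
For mean estimation, suppose that the QFIm of a known probe satisfies
\begin{equation}\label{eq:qficondition}
 \sqrt{\PP\Tr\Q/n}-3\sqrt{2\eta}\ge\sqrt{F_0}\qquad\text{for some fixed }F_0>1/2 .
\end{equation}
Then the conclusion of Thm.~\ref{thm:amplify} holds, after a fixed phase correction by party $1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:fidelity} in the appendix, the corrected probe has GHZ fidelity at least $F_0$.
\end{proof}

\subsection{The threshold}

Consider the state
\begin{equation}
 \rho_{\mathrm s}=\tfrac12\ketbra{\GHZ}{\GHZ}+\tfrac14\ketbra{10^{n-1}}{10^{n-1}}+\tfrac14\ketbra{01^{n-1}}{01^{n-1}} .
\end{equation}
It has GHZ fidelity $1/2$, visibility $V=1/2$ and $\Q=\frac12\one\one^{\mathrm T}$. In particular $\PP=1$, so it is perfectly private when the source is trusted. The next result shows that it is useless for private sensing when the source is not. The proof uses the cut-and-paste argument from communication complexity~\cite{baryossef}.

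\begin{theorem}\label{thm:threshold}
Consider any protocol for the mean that uses $\mathcal R^*$, local operations and finitely many messages. Suppose that, when the source sends copies of $\rho_{\mathrm s}$ and all parties are honest, the outputs of party $2$ on the inputs $(0,\dots,0)$ and $(\frac\pi2,\frac\pi2,0,\dots,0)$ have total variation distance $\Delta$. Then its error is at least $\frac12\big(1-\sqrt{1-\Delta^2}\big)$.
\end{theorem}

\begin{proof}
The state $\rho_{\mathrm s}$ is the uniform mixture of the product states
\begin{equation}
 \tfrac12\big(\ket0+e^{i\alpha}\ket1\big)\otimes\big(\ket{0^{n-1}}+e^{-i\alpha}\ket{1^{n-1}}\big),\qquad\alpha\in\{0,\tfrac\pi2,\pi,\tfrac{3\pi}2\}.
\end{equation}
Let all parties be honest. The adversary prepares each probe in this way and records $\alpha$. Let $z$ consist of these records, the transcript and the output of party $2$. Write $P_{xy}$ for its distribution when $(\theta_1,\theta_2)=\frac\pi2(x,y)$, with $x,y\in\{0,1\}$ and all other parameters zero.

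For fixed $z$, both the initial state and the operations applied factorise between party $1$ and the rest. Hence $P_{xy}(z)=A_x(z)B_y(z)$ for some non-negative functions $A_x$ and $B_y$, and so $P_{01}P_{10}=P_{00}P_{11}$ pointwise. The inputs labelled $01$ and $10$ have the same mean. Using Eq.~\eqref{eq:lower} and the standard bounds on the Bhattacharyya coefficient,
\begin{equation}
 1-2\varepsilon\le1-T(P_{01},P_{10})\le\sum_z\sqrt{P_{01}P_{10}}=\sum_z\sqrt{P_{00}P_{11}}\le\sqrt{1-\Delta^2}.
\end{equation}
Rearranging gives the claim.
\end{proof}

Outputs distributed as in Eq.~\eqref{eq:fringe} with $V=1/2$ and $\varphi=0$ have $\Delta\to1$ as $N\to\infty$. No protocol can therefore extend Thm.~\ref{thm:amplify} to $F_0=1/2$. Likewise, for $\PP=1$ Eq.~\eqref{eq:qficondition} reduces to $\Tr\Q>n/2$, and $\rho_{\mathrm s}$ has $\Tr\Q=n/2$.

\section{Discussion}

Quasi-privacy does imply composable security, but the relevant quantity is the absolute amount of Fisher information outside the target direction. The ratio $\PP$ can be close to $1$ merely because the target signal is large. To guarantee error $\varepsilon$ over $N$ rounds of the basic protocol for the mean, a value of $\LL$ of order $\varepsilon^2/N$ is sufficient, and in the worst case necessary.

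Amplification removes this requirement. The verification-based bound of~\cite{SM} is limited by the infidelity of the source, however many copies are tested. In Thm.~\ref{thm:amplify} the error is exponentially small at any fixed fidelity above $1/2$, and the number of additional probes grows only logarithmically with the number of sensing rounds.

Three limitations should be noted. First, we protect privacy and not integrity. A malicious source can bias the estimate, and verification remains useful for detecting this. Second, the honest devices are trusted, including the dimension of the sensors and the form of the encoding. Third, masking requires a phase encoding and integer weights, so for other dynamics we have only Thm.~\ref{thm:channels}. We do not know whether the factor $n^2$ in the cost of amplification is necessary.

\appendix

\section{Quantum Fisher information and fidelity}\label{app:qfi}

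Write $\rho(\bt)=\sum_ip_i\ketbra{i}{i}$ and $\partial_\bb=\sum_\mu b_\mu\,\partial/\partial\theta_\mu$. The QFIm is the real symmetric matrix defined by
\begin{equation}
 \bb^{\mathrm T}\Q\bb=2\sum_{p_i+p_j>0}\frac{|\!\mel{i}{\partial_\bb\rho}{j}\!|^2}{p_i+p_j}.
\end{equation}
For unitary encodings with generators $G_\mu$, this becomes
\begin{equation}\label{eq:qfiunitary}
 \bb^{\mathrm T}\Q\bb=2\sum_{p_i+p_j>0}\frac{(p_i-p_j)^2}{p_i+p_j}\,|\!\mel{i}{G_\bb}{j}\!|^2 ,
\end{equation}
which equals $4\,\mathrm{Var}(G_\bb)$ for pure states.

At an interior point of a segment with direction $\bb$, positivity forces $\mel{i}{\partial_\bb\rho}{j}=0$ whenever $p_i=p_j=0$. There is then a Hermitian $L$ with $\partial_\bb\rho=\frac12(L\rho+\rho L)$, $\Tr\rho L=0$ and $\Tr\rho L^2=\bb^{\mathrm T}\Q\bb$. For $\rho^{\otimes N}$, the same role is played by the sum $L_N$ of the copies of $L$, and $\Tr\rho^{\otimes N}L_N^2=N\bb^{\mathrm T}\Q\bb$. The Cauchy--Schwarz inequality gives
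\begin{equation}\label{eq:speed}
 \norm{\partial_\bb(\rho^{\otimes N})}_1\le\norm{L_N\rho^{\otimes N}}_1\le\norm{L_N\sqrt{\rho^{\otimes N}}}_2=\sqrt{N\,\bb^{\mathrm T}\Q\bb}.
\end{equation}

It remains to prove the estimate used in Cor.~\ref{cor:amplify}. It combines Lemma~\ref{lem:poincare} with a continuity argument for the Fisher information, similar to that of~\cite{augusiak}.

\begin{lemma}\label{lem:fidelity}
For mean estimation with any probe $\rho$, there is a phase $\varphi$ such that $\ket g=(\ket{0^n}+e^{i\varphi}\ket{1^n})/\sqrt2$ satisfies
$\sqrt{\mel{g}{\rho}{g}}\ge\sqrt{\PP\Tr\Q/n}-3\sqrt{2\eta}$.
\end{lemma}

\begin{proof}
Let $\bar G=\frac1n\sum_\mu G_\mu$, whose spectrum lies in $[0,1]$. Let $\mathcal J(\omega)$ be the Fisher information of a state $\omega$ under this generator, so that $\mathcal J(\rho)=\one^{\mathrm T}\Q\one/n^2=\PP\Tr\Q/n$. We use the variational formula~\cite{fujiwara}
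\begin{equation}
 \sqrt{\mathcal J(\omega)}=2\min_{h=h^\dagger}\norm{\bar G\sqrt\omega-\sqrt\omega\,h}_2 .
\end{equation}
It can be checked against Eq.~\eqref{eq:qfiunitary} in the eigenbasis of $\omega$, where the minimiser is $h_{ij}=2\sqrt{p_ip_j}\,\bar G_{ij}/(p_i+p_j)$.

In the eigenbases of $\bar G$ and $h$, the map $W\mapsto\bar GW-Wh$ multiplies each entry of $W$ by a difference of eigenvalues. Clipping the eigenvalues of $h$ to $[0,1]$ cannot increase the size of these differences. So we may assume $0\le h\le I$, and the map then has norm at most $1$.

Take $\tau$ from Lemma~\ref{lem:poincare}, and let $\delta=\norm{\sqrt\rho-\sqrt\tau}_2$. Then
\begin{equation}
 \delta^2=2-2\Tr\sqrt\rho\sqrt\tau\le2-2(\Tr\sqrt\rho\sqrt\tau)^2\le2\eta .
\end{equation}
Using the minimiser for $\tau$ as a trial operator for $\rho$ gives $\sqrt{\mathcal J(\rho)}\le\sqrt{\mathcal J(\tau)}+2\delta$.

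Since $\tau$ is private, its only off-diagonal entries are $\gamma=\mel{1^n}{\tau}{0^n}$ and its conjugate. Let $q\ge2|\gamma|$ be its weight on the span of $\ket{0^n}$ and $\ket{1^n}$, and set $\varphi=\arg\gamma$. By Eq.~\eqref{eq:qfiunitary},
\begin{equation}
 \mathcal J(\tau)=4|\gamma|^2/q\le2|\gamma|\le q/2+|\gamma|=\mel{g}{\tau}{g},
\end{equation}
with $\mathcal J(\tau)=0$ if $q=0$. Finally,
\begin{equation}
 \sqrt{\mel{g}{\rho}{g}}=\norm{\sqrt\rho\ket g}\ge\norm{\sqrt\tau\ket g}-\delta\ge\sqrt{\mathcal J(\tau)}-\delta\ge\sqrt{\mathcal J(\rho)}-3\delta ,
\end{equation}
which proves the lemma.
\end{proof}

\end{document}
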